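\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\DeclareMathOperator{\sgn}{sgn}

\title{Sharp strong field asymptotics of Wang-Yau quasi-local mass}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the Wang-Yau quasi-local mass of spheres approaching an apparent horizon, with no bound on the reference embeddings and no stability assumption. For the infimum of the energy over convex shadows, the outcome is governed by the sign of the Gaussian curvature of the horizon, rather than by its embeddability into $\R^3$. 1) If the curvature is negative somewhere, the optimal embedding equation has no solution with convex shadow near the horizon, and the mass grows at least like $\log(1/|H|)$. For generic horizon metrics we identify the coefficient. 2) If the curvature is nonnegative, the mass tends, under mild conditions, to half the mean width of the horizon. For axisymmetric embeddings, convex or not, we find the coefficient in closed form. For rapidly rotating Kerr-Newman black holes we also obtain the constant term and the limiting shape of convex axisymmetric minimizers, and we show that breaking the symmetry lowers the coefficient by less than nine percent.
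\end{abstract}

\section{Introduction}\label{sec:intro}

Gravitational energy has no local density, and one therefore tries to assign it to a closed spacelike $2$-surface $\Sigma$. The Brown-York and Liu-Yau masses \cite{BY,LY} compare $\Sigma$ with its isometric image in $\R^3$. Wang and Yau \cite{WY} use isometric images in $\R^{3,1}$ and minimize over them. Their definition has the expected limits at spatial infinity, at null infinity and on small spheres \cite{WY2,CWY1,CWY2}. Less is known in strong fields. Miller, Ray, Wang and Yau \cite{MRWY} minimized the energy numerically over axisymmetric embeddings near a rapidly rotating Kerr horizon, and Pook-Kolb et al.\ \cite{PK} studied it in black hole mergers.

Zhao, Andersson and Yau \cite{ZAY} considered spheres approaching a strictly stable horizon with negative ingoing expansion. They found that the energy blows up, and that the optimal embedding equation cannot be solved, when the horizon does not embed isometrically into $\R^3$. They assume that the reference embeddings stay bounded in $C^2$ or $W^{2,1}$ and have spacelike mean curvature vector. Their result therefore does not control the mass, which is an infimum over an unbounded set of embeddings, and it does not give the growth rate. Chen \cite{Chen} treated horizons of positive Gaussian curvature. He constructed a solution of the optimal embedding equation, unique among small time functions, and proved that the mass converges. Here we remove the bounds on the embeddings, allow curvature of either sign, and determine the rate.

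Let $\sigma$ be the metric of $\Sigma$, let $K$ be its Gaussian curvature, and put $K^-=\max\{-K,0\}$. An isometric embedding with time function $\tau$ projects to a surface in $\R^3$, its \emph{shadow}, with metric $\sigma+d\tau^2$. Let $\cC(\sigma)$ be the set of smooth $\tau$ for which this metric has positive curvature. With $E$ the Wang-Yau energy and $\inf\emptyset=\infty$, put
\[
m(\Sigma)=\inf_{\tau\in\cC(\sigma)}E(\tau),\qquad
D(\sigma)=\inf_{\tau\in\cC(\sigma)}\int_\Sigma|\Delta\tau|,\qquad
D_-(\sigma)=\liminf_{\sigma'\to\sigma}D(\sigma').
\]
Metrics carry the $C^\infty$ topology, and $D_-\le D$ is the lower semicontinuous envelope of $D$. The admissible time functions of \cite{WY} all lie in $\cC(\sigma)$. Lower bounds for $m$ thus apply to the mass as originally defined, while our upper bounds concern $m$ itself.

Let $\Sigma_s$, $s>0$, be spheres with null expansions $\Theta_+>0>\Theta_-$, and fix a unit of length. We say that they \emph{approach a horizon} as $s\to0$ if $\sigma_s\to\sigma_0$ smoothly and, in suitable normal frames, the connection one-form $\alpha$ stays bounded while
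\[
\epsilon:=\sup_{\Sigma_s}\max\{\Theta_+,|\Theta_-|\}\to0 .
\]
The approach is \emph{regular} if, in addition, $|\Theta_\pm|/\epsilon$ is bounded away from zero and $\Theta_\pm/\epsilon$ and $\alpha$ are bounded in $C^1$. Then $|H|$ is comparable to $\epsilon$. Every smooth family of untrapped spheres tending to a marginally outer trapped sphere approaches a horizon, and the foliations of \cite{ZAY} are regular (Lemma \ref{lem:family}). We write $L=\log(1/\epsilon)$.

\begin{theorem}\label{thm:main}
Let $\Sigma_s$ approach a horizon with metric $\sigma_0$ and curvature $K_0$.

1) Suppose $K_0<0$ somewhere. For small $s$ the optimal embedding equation has no solution in $\cC(\sigma_s)$, and
\[
\liminf_{s\to0}\frac{8\pi\,m(\Sigma_s)}{L}\ \ge\ D_-(\sigma_0)\ \ge\ 2\int_\Sigma\sqrt{K_0^-}\ >0 .
\]
For a regular approach, $\limsup 8\pi m(\Sigma_s)/L\le D(\sigma_0)$. Outside a meagre set of metrics one has $D_-=D$, and then $8\pi m(\Sigma_s)/L\to D(\sigma_0)$.

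2) Suppose $K_0\ge0$, and let $w_0$ be the mean width of the convex surface in $\R^3$ isometric to $\sigma_0$. Any solutions $\tau_s\in\cC(\sigma_s)$ of the optimal embedding equation satisfy $\int|\Delta\tau_s|=O(\epsilon)$ and $E(\tau_s)\to w_0/2$. Moreover $m(\Sigma_s)\to w_0/2$, provided that either $K_0>0$, or the approach is regular, $\cC(\sigma_0)\neq\emptyset$ and $L^2\max K_s^-\to0$. If $K_0>0$ and the approach is regular, then
\begin{equation}\label{eq:expansion}
8\pi\,m(\Sigma_s)=\int_{\Sigma_s}|H_0|-\Big(\int_{\Sigma_s}\Theta_+\int_{\Sigma_s}|\Theta_-|\Big)^{1/2}+O(\epsilon^2).
\end{equation}
Here $H_0$ belongs to the embedding of $\sigma_s$ into $\R^3$, and $\Theta_\pm$ are taken in a frame with $\nabla\cdot\alpha=0$.
\end{theorem}

In axisymmetry the coefficient can be computed, and convexity can be dropped. Write
\begin{equation}\label{eq:axi}
\sigma=R^2\Big(\frac{dx^2}{F}+F\,d\varphi^2\Big),\qquad
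G=F\Big(\frac{F_x^2}{4}-1\Big),\qquad Q=\sqrt{\max G},
\end{equation}
where $R$ is constant, $F=F(x)$ on $[-1,1]$, $F(\pm1)=0$ and $F_x(\pm1)=\mp2$. Let $m^{\rm rev}$ be the infimum of the energy over all isometric embeddings with $\tau=\tau(x)$ whose shadow is an embedded surface of revolution $(R\sqrt F\cos\varphi,R\sqrt F\sin\varphi,\zeta(x))$.

\begin{theorem}\label{thm:axi}
Let $\Sigma_s$ approach a horizon regularly, with metrics of the form \eqref{eq:axi}. Let $R$ and $Q$ be the constants of the horizon. Then
\[
\lim_{s\to0}\frac{m^{\rm rev}(\Sigma_s)}{L}=\frac{RQ}{2}.
\]
If $Q>0$, no embedding in this class solves the optimal embedding equation for small $s$.
\end{theorem}

For a Kerr-Newman black hole with mass $M$, spin parameter $a$ and horizon radii $r_\pm$, one has $R^2=r_+^2+a^2$. Put $b=a^2/R^2\le1/2$. The horizon has negative curvature near the poles exactly when $b>1/4$, which for Kerr means $|a|>\sqrt3M/2$ \cite{Smarr}. In that case we shall see that
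\[
Q^2=\max_{0\le F\le 1/(1-b)}F\big[(1-(1-b)F)(1+bF)^3-1\big].
\]
Let $m^{\rm ax}$ be the infimum of $E$ over the axisymmetric members of $\cC(\sigma)$.

\begin{theorem}\label{thm:kerr}
Let $b>1/4$ and let $\Sigma_r$ be the Boyer-Lindquist spheres. Put
\[
\Lambda=\log\frac{R}{\sqrt{(r-r_+)(r-r_-)}},\qquad
Q_c=\frac{(4b-1)^{3/2}\sqrt{16b^2-40b+27}}{32\,b\,(1-b)^2}.
\]
Then the following hold as $r\to r_+$.

1) With no symmetry imposed on $\tau$,
\[
\sqrt{\frac{27}{32}}\,\frac{RQ}{2}\le\frac{RQ_c}{2}\le\liminf\frac{m(\Sigma_r)}{\Lambda}\le\limsup\frac{m(\Sigma_r)}{\Lambda}\le\frac{RQ}{2}.
\]

2) With the finite constant $m_*$ given in \eqref{eq:mstar},
\[
m^{\rm ax}(\Sigma_r)=\frac{RQ}{2}\,\Lambda+m_*+o(1).
\]
If $\tau_r\in\cC(\sigma_r)$ is axisymmetric and $E(\tau_r)\le m^{\rm ax}(\Sigma_r)+O(1)$, then $\nabla\tau_r\to\nabla\tau_*$ in $L^1$ up to sign. The shadow of the explicit function $\tau_*$ consists of two flat discs joined by a convex belt, and $\tau_*$ is harmonic on the belt.
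\end{theorem}

\begin{rmk}
At a pole an axisymmetric embedding is umbilic, so the Gauss equation gives $\langle H_0,H_0\rangle=4K$ there. Near a horizon with $b>1/4$, the assumption in \cite{ZAY} that $H_0$ is spacelike therefore excludes every axisymmetric embedding. We make no assumption on $H_0$.
\end{rmk}

Section \ref{sec:review} recalls the energy and the optimal embedding equation. Section \ref{sec:limit} proves Theorem \ref{thm:main}, and Section \ref{sec:axi} proves Theorems \ref{thm:axi} and \ref{thm:kerr}. Section \ref{sec:conclusion} discusses the results and what remains open.

\section{Review of Wang-Yau quasi-local energy}\label{sec:review}

\subsection{Definition of the energy}

The operators $\nabla$ and $\Delta$, and all unmarked integrals, refer to $\sigma$. Put $W=\sqrt{1+|\nabla\tau|^2}$. The metric $\hat\sigma=\sigma+d\tau^2$ of the shadow $\hat\Sigma$ has area element $W\,dv_\sigma$, and its curvature $\hat K$ satisfies \cite{WY}
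\begin{equation}\label{eq:K}
W^4\hat K=\cK(\tau):=KW^2+\det\nabla^2\tau,\qquad\text{so that}\qquad \cK(t\tau)=(1-t^2)K+t^2\cK(\tau).
\end{equation}
For $\tau\in\cC(\sigma)$ the shadow exists, is convex, and is unique up to congruence \cite{Nirenberg,Pogorelov}. Let $\hat h$ and $\hat k$ be its second fundamental form and mean curvature for the outward normal. The energy is
\[
8\pi E(\tau)=\cT(\tau)-\cP(\tau),\qquad \cT(\tau)=\int_{\hat\Sigma}\hat k,
\]
\begin{equation}\label{eq:P}
\cP(\tau)=\int W|H|\cosh\theta-\nabla\tau\cdot\nabla\theta-\alpha_H(\nabla\tau),\qquad \sinh\theta=\frac{-\Delta\tau}{|H|W}.
\end{equation}
Here $\alpha_H$ is the connection one-form of the frame determined by $H$. For a convex shadow, $\cT$ is $4\pi$ times the mean width, and hence lies between $0$ and $4\pi$ times the diameter.

We use \eqref{eq:P} in an arbitrary normal frame. Let $v$ be an outward spacelike unit normal and $u$ the future timelike unit normal orthogonal to it. Write $H=-kv+pu$, $\Theta_\pm=p\pm k$ and $\alpha=\langle\overline\nabla v,u\rangle$. The boost $v\mapsto v\cosh\phi-u\sinh\phi$ replaces $\Theta_\pm$ by $e^{\mp\phi}\Theta_\pm$, $\alpha$ by $\alpha+d\phi$, and $k$ by
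\[
k_\phi=k\cosh\phi-p\sinh\phi=\tfrac12\big(\Theta_+e^{-\phi}+|\Theta_-|e^{\phi}\big).
\]
Consequently \cite[Proposition 2.1]{WY}
\begin{equation}\label{eq:min}
\cP(\tau)=\min_\phi\int Wk_\phi+\phi\,\Delta\tau-\alpha(\nabla\tau).
\end{equation}
The minimization is pointwise, so any bounded measurable $\phi$ is an allowed competitor.

\subsection{The optimal embedding equation}

Let $\Pi^{ab}=\hat k\,\hat\sigma^{ab}-\hat h^{ab}$, with indices raised by $\hat\sigma$. By the Codazzi equation $\Pi$ is divergence free on $\hat\Sigma$. On a convex shadow $0\le\Pi\le\hat k\,\hat\sigma^{-1}$. The Euler-Lagrange equation of $E$ is \cite{WY}
\begin{equation}\label{eq:OEE}
-\frac{\Pi^{ab}\nabla_a\nabla_b\tau}{W}+\nabla\cdot\Big(\frac{|H|\cosh\theta}{W}\nabla\tau-\nabla\theta-\alpha_H\Big)=0 .
\end{equation}

Suppose $K>0$ and $\tau\in\cC(\sigma)$. By \eqref{eq:K}, $t\tau\in\cC(\sigma)$ for $0\le t\le1$. By \cite[Proposition 6.1]{WY}, $\frac{d}{dt}\cT(t\tau)=t\int_{\hat\Sigma_t}\Pi_t(d\tau,d\tau)$. The two bounds on $\Pi$ then give
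\begin{equation}\label{eq:mono}
\cT(0)\le\cT(\tau)\le\cT(0)\exp\big(\tfrac12\sup|\nabla\tau|^2\big).
\end{equation}
The first inequality is \cite[Lemma 5.1]{Chen}.

\section{Limit of the mass at an apparent horizon}\label{sec:limit}

We first check that our hypotheses cover the geometric situations of interest.

\begin{lemma}\label{lem:family}
Let $\Sigma_s$, $s\ge0$, be a smooth family of spacelike spheres in a spacetime, with $\Theta_+>0>\Theta_-$ for $s>0$ and $\Theta_+\equiv0$ on $\Sigma_0$. Then $\Sigma_s$ approaches a horizon. Suppose that, in a smooth frame, $\Theta_+/s^i$ and $|\Theta_-|/s^j$ extend smoothly and positively to $s=0$. Then the approach is regular and $\epsilon$ is comparable to $s^{(i+j)/2}$.
\end{lemma}

\begin{proof}
Choose frames that are smooth up to $s=0$, so that $\alpha$ is bounded with its derivatives. A constant boost on each $\Sigma_s$ does not change $\alpha$, and it can be chosen so that $\sup\Theta_+=\sup|\Theta_-|$. Then $\epsilon^2$ equals the product of the two original suprema, which tends to zero. The second claim follows in the same frames.
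\end{proof}

The foliations of \cite{ZAY} have $(i,j)=(1,0)$. The lemma also covers marginally stable horizons, and bifurcation spheres, where $\Theta_-$ vanishes too.

From now on $s$ is small, and $C$ denotes positive constants independent of $s$ and $\tau$. We write
\[
N=N(\tau)=\int|\Delta\tau| .
\]
The Green function of $\sigma_s$ satisfies $|\nabla_y\Gamma(y,y')|\le C/d(y,y')$. Hence, as in \cite{ZAY,Chen},
\begin{equation}\label{eq:green}
\int (W-1)\le\int|\nabla\tau|\le CN .
\end{equation}

\subsection{The physical term in the limit $\epsilon\to0$}

The competitor in the next proof was used by Chen \cite[Section 5]{Chen} with a fixed amplitude. The sharp rate comes from letting the amplitude grow like $L$.

\begin{lemma}\label{lem:P}
For every smooth $\tau$,
\begin{align}
\cP(\tau)&\le C-(L-C)N,\label{eq:P1}\\
\cP(\tau)&\le C\epsilon-N.\label{eq:P2}
\end{align}
If the approach is regular, then also
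\begin{equation}\label{eq:P3}
-\cP(\tau)\le\int|\Delta\tau|\,\sinh^{-1}\frac{C|\Delta\tau|}{\epsilon}+CN .
\end{equation}
\end{lemma}

\begin{proof}
Take $\phi=-\beta\sgn\Delta\tau$ in \eqref{eq:min}, with $\beta>0$ constant. Since $k_\phi\le\epsilon\cosh\beta$, estimate \eqref{eq:green} gives
\[
\cP\le C_0\,\epsilon\cosh\beta\,(1+N)-(\beta-C_0)N
\]
with $C_0$ independent of $\beta$. The choice $\beta=L$ gives \eqref{eq:P1}. The choice $\beta=C_0+2$ gives \eqref{eq:P2} for small $\epsilon$. In the regular case $Wk_\phi\ge\epsilon'\cosh\phi$ with $\epsilon'=\epsilon/C$. Since $\epsilon'\cosh\phi+\phi z\ge-|z|\sinh^{-1}(|z|/\epsilon')$ for all real $\phi$ and $z$, \eqref{eq:P3} follows.
\end{proof}

Testing \eqref{eq:OEE} against $\tau$ was used in \cite{ZAY,Chen} for bounded $\tau$. The following form of the resulting identity has a sign, and so needs no bound.

\begin{lemma}\label{lem:identity}
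Every smooth solution of \eqref{eq:OEE} satisfies
\begin{equation}\label{eq:identity}
\cP(\tau)=\int_{\hat\Sigma}\Pi(d\tau,d\tau)+\int\frac{|H|\cosh\theta}{W}.
\end{equation}
If its shadow is convex, then $0\le\cP(\tau)\le C\epsilon$ and $N\le C\epsilon$.
\end{lemma}

\begin{proof}
Multiply \eqref{eq:OEE} by $\tau$ and integrate. Since $\nabla^2\tau=W^2\hat\nabla^2\tau$, the first term gives
\[
-\int_{\hat\Sigma}\tau\,\Pi^{ab}\hat\nabla_a\hat\nabla_b\tau=\int_{\hat\Sigma}\Pi(d\tau,d\tau).
\]
Since $|\nabla\tau|^2/W=W-1/W$, the second gives $-\cP+\int|H|\cosh\theta/W$. This proves \eqref{eq:identity}. On a convex shadow its right side is nonnegative, and the rest follows from \eqref{eq:P2}.
\end{proof}

\subsection{The reference term}

We use four known facts about closed convex surfaces in $\R^3$, among which we count doubly covered planar convex domains.
\begin{itemize}
\item A metric of nonnegative curvature on the sphere is realized by such a surface \cite{Alexandrov}.
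\item Isometric closed convex surfaces are congruent \cite{Pogorelov}.
\item If closed convex surfaces converge to a closed convex surface, their areas and intrinsic metrics converge \cite{Alexandrov}.
\item A surjective $1$-Lipschitz map between compact Alexandrov spaces without boundary, of equal dimension and volume, is an isometry \cite{Li}.
\end{itemize}

\begin{lemma}\label{lem:T}
Suppose $K_0\ge0$. If $s_j\to0$, $\tau_j\in\cC(\sigma_{s_j})$ and $N(\tau_j)\to0$, then $\cT(\tau_j)\to4\pi w_0$.
\end{lemma}

\begin{proof}
By \eqref{eq:green}, the area of the shadow $\hat\Sigma_j$ tends to that of $\sigma_0$. Since $\hat\sigma_j\ge\sigma_{s_j}$, the identity map $\hat\Sigma_j\to(\Sigma,\sigma_0)$ is $(1+o(1))$-Lipschitz.

We first bound the diameter $d_j$ of $\hat\Sigma_j\subset\R^3$. Slice $\hat\Sigma_j$ by planes orthogonal to a diameter. One slice bisects the $\sigma_0$-area, so its length is at least $1/C$ by the isoperimetric inequality for $\sigma_0$. This slice has a chord of length at least $1/(\pi C)$. The projection of $\hat\Sigma_j$ to a plane parallel to the chord and to the diameter has area at least $d_j/(2\pi C)$. As the areas are bounded, so is $d_j$.

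After translations, any subsequence of the shadows therefore has a further subsequence converging to a closed convex surface $\hat\Sigma_\infty$, whose area is that of $\sigma_0$. The identity maps subconverge to a surjective $1$-Lipschitz map $\hat\Sigma_\infty\to(\Sigma,\sigma_0)$, which must be an isometry. Thus $\hat\Sigma_\infty$ has mean width $w_0$. Mean width is continuous under Hausdorff convergence, and the lemma follows.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

\begin{proof}[Proof of 1)]
Let $\tau\in\cC(\sigma)$. Where $K<0$, \eqref{eq:K} gives $\det\nabla^2\tau>K^-$, and hence $|\Delta\tau|>2\sqrt{K^-}$. Therefore
\[
N(\tau)\ge D(\sigma)\ge2\int\sqrt{K^-}.
\]
The last integral is continuous in $\sigma$, so it also bounds $D_-$ from below. For $\sigma=\sigma_s$ it stays away from zero, and Lemma \ref{lem:identity} then excludes solutions of \eqref{eq:OEE} in $\cC(\sigma_s)$. Since $\cT>0$, \eqref{eq:P1} gives
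\[
8\pi\,m(\Sigma_s)\ge(L-C)\,D(\sigma_s)-C,
\]
which proves the lower bound.

Now fix $\tau\in\cC(\sigma_0)$. For small $s$ it lies in $\cC(\sigma_s)$, and its shadow has bounded diameter, so $\cT(\tau)$ is bounded. By \eqref{eq:P3}, $8\pi E(\tau)\le LN(\tau)+O(1)$. Dividing by $L$, letting $s\to0$ and then minimizing over $\tau$ proves the upper bound.

For fixed $\tau$, the condition $\tau\in\cC(\sigma)$ is open in $\sigma$ and $N(\tau)$ is continuous in $\sigma$. Hence $D$ is upper semicontinuous with values in $[0,\infty]$. By Baire's theorem it is continuous outside a meagre set, and at its points of continuity $D_-=D$.
\end{proof}

\begin{proof}[Proof of 2)]
The statement about solutions follows from Lemmas \ref{lem:identity} and \ref{lem:T}.

If $\tau_s\in\cC(\sigma_s)$ have energy bounded above along a sequence, then $N(\tau_s)=O(1/L)$ by \eqref{eq:P1}. Lemma \ref{lem:T} and \eqref{eq:P2} give $\liminf E(\tau_s)\ge w_0/2$. Hence $\liminf m(\Sigma_s)\ge w_0/2$.

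If $K_0>0$, the opposite bound follows from $8\pi E(0)\le\cT(0)\to4\pi w_0$. Under the second set of hypotheses, fix $\tau\in\cC(\sigma_0)$, so that $\cK(\tau)\ge\kappa>0$ on $\Sigma_s$ for a constant $\kappa$ and small $s$. Put $t=\epsilon+(\max K_s^-/\kappa)^{1/2}$. Then $t\tau\in\cC(\sigma_s)$ by \eqref{eq:K}, and $tL\to0$. By \eqref{eq:P3}, $-\cP(t\tau)\le O(tL)$, while $\cT(t\tau)\to4\pi w_0$ by Lemma \ref{lem:T}. So $m(\Sigma_s)\to w_0/2$.

It remains to prove \eqref{eq:expansion}. Boost by a solution of $\Delta\phi=-\nabla\cdot\alpha$, with the additive constant chosen so that $\int p=0$ afterwards. By regularity and elliptic estimates, $\phi$ is bounded in $C^1$. In the new frame $k$ and $p$ are $O(\epsilon)$ in $C^1$, the term $\int\alpha(\nabla\tau)$ vanishes, and
\[
\int k=\Big(\int\Theta_+\int|\Theta_-|\Big)^{1/2}.
\]
Taking $\phi=0$ in \eqref{eq:min} gives $\cP(\tau)\le\int k+C\epsilon N$. If $\cP(\tau)\ge0$, then $N\le C\epsilon$ by \eqref{eq:P2}. In all cases, therefore, $\cP(\tau)\le\int k+C\epsilon^2$. With \eqref{eq:mono} this gives the lower bound in \eqref{eq:expansion}.

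For the upper bound solve $\Delta\tau_1=p$ with $\int\tau_1=0$. This is the leading term of Chen's solution \cite[Appendix A]{Chen}. Then $\tau_1=O(\epsilon)$ in $C^2$, so $\tau_1\in\cC(\sigma_s)$, and $\cT(\tau_1)\le\cT(0)+C\epsilon^2$ by \eqref{eq:mono}. The convex function $\phi\mapsto k_\phi+\phi p$ is stationary at $\phi=0$. Since $W\ge1$, \eqref{eq:min} gives $\cP(\tau_1)\ge\int k$.
\end{proof}

\begin{rmk}\label{rmk:embeddable}
Embeddability into $\R^3$ does not keep the mass finite. By \cite{MS}, any metric on the sphere with $\lambda_1(-\Delta+K)>0$ is induced on the minimal boundary of an asymptotically flat manifold of nonnegative scalar curvature foliated by mean convex spheres. A smooth convex surface with a planar piece satisfies this condition, and still does after a small dent is made in the planar piece. The resulting horizon is embedded in $\R^3$ and has $K_0<0$ somewhere, so its mass diverges.
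\end{rmk}

\begin{rmk}\label{rmk:empty}
The set $\cC(\sigma)$ is nonempty if $K\ge0$ has finitely many zeros: take a small multiple of a function with positive definite Hessian at the zeros. It is empty if $K\le0$ along a closed geodesic, since $\nabla^2\tau$ cannot be definite along such a curve. Some condition like $\cC(\sigma_0)\ne\emptyset$ is therefore needed in part 2).
\end{rmk}

\section{Axisymmetric horizons}\label{sec:axi}

For the metric \eqref{eq:axi} and $\tau=\tau(x)$, introduce the flux $q=F\tau_x/R$ and the function $c=F_x/(2W)$. Then $q(\pm1)=0$, $c(\pm1)=\mp1$, and
\begin{equation}\label{eq:q}
\Delta\tau=\frac{q_x}{R},\qquad W^2=1+\frac{q^2}{F},\qquad N=2\pi R\int_{-1}^1|q_x|\,dx,\qquad \hat K=-\frac{c_x}{R^2W}.
\end{equation}
The height of a shadow of revolution satisfies $\zeta_x^2=R^2(q^2-G)/F^2$. Such a shadow therefore requires $q^2\ge G$, equivalently $|c|\le1$. Since $q$ vanishes at both ends, this implies
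\begin{equation}\label{eq:NQ}
N\ge4\pi R\max|q|\ge4\pi RQ .
\end{equation}

\subsection{Shadows of revolution}

Put $f=R\sqrt F$. After a reflection we may assume $\zeta(1)>\zeta(-1)$. Parametrize the profile curve $(f,\zeta)$ by its arclength $\ell$, so that $d\ell=RWF^{-1/2}dx$. Write its tangent as $(\cos\psi,\sin\psi)$, with $\psi=0$ at $x=-1$. Then $\cos\psi=c$, and the principal curvatures are $\psi_\ell$ and $f^{-1}\sin\psi$. Hence
\begin{equation}\label{eq:Trev}
\cT=2\pi\int f\,d\psi+2\pi\big(\zeta(1)-\zeta(-1)\big)=2\pi R\int_{-1}^1(\sin\psi-\psi\cos\psi)\frac{W}{\sqrt F}\,dx .
\end{equation}

\begin{lemma}\label{lem:rev}
Every embedded shadow of revolution of $\sigma_s$ satisfies $\cT\ge-C$ and $\int_{\hat\Sigma}\Pi(d\tau,d\tau)\ge-C$.
\end{lemma}

\begin{proof}
Let $\lambda>0$ be a regular value of $f$, attained $n(\lambda)$ times. The part of the profile where $f>\lambda$ consists of $n(\lambda)/2$ arcs. Each becomes a simple closed curve when its endpoints are joined along the line $f=\lambda$. By the theorem of turning tangents, $|\int d\psi|\le4\pi$ on each arc. Therefore
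\[
\Big|\int f\,d\psi\Big|=\Big|\int_0^\infty\!\!\int_{\{f>\lambda\}}d\psi\,d\lambda\Big|\le2\pi\int_0^\infty n(\lambda)\,d\lambda=2\pi\int|df| .
\]
The right side does not depend on $\tau$, and \eqref{eq:Trev} gives the first bound.

Next, $\Pi(d\tau,d\tau)=f^{-1}\sin\psi\;\tau_\ell^2$ and $\tau_\ell^2=1-W^{-2}$. Thus
\[
\frac1{2\pi}\int_{\hat\Sigma}\Pi(d\tau,d\tau)=\zeta(1)-\zeta(-1)-\int\frac{\sin\psi}{W^2}\,d\ell\ \ge\ -R\int_{-1}^1\frac{dx}{\sqrt F}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:axi}]
Lemma \ref{lem:rev}, \eqref{eq:P1} and \eqref{eq:NQ} give $8\pi m^{\rm rev}\ge4\pi R_sQ_s(L-C)-C$, which is the lower bound. For a solution of \eqref{eq:OEE}, Lemmas \ref{lem:identity} and \ref{lem:rev} give $\cP\ge-C$. Then $N\le C/L$ by \eqref{eq:P1}, which contradicts \eqref{eq:NQ} for small $s$ if $Q>0$.

For the upper bound fix $\eta>0$. Choose a smooth nondecreasing $\chi\le Q+2\eta$ with $\chi(t)=t$ for $t\le Q+\eta$. The functions $G_s/(1-x^2)^2$ are smooth on $[-1,1]$ and converge smoothly as $s\to0$. Take $\lambda^2$ larger than the maximum of their limit, with $\lambda>0$, and put $q=\chi(\lambda(1-x^2))$. For small $s$, the function $(q^2-G_s)/(1-x^2)^2$ is smooth and uniformly positive on $[-1,1]$. So $\tau_x=R_sq/F_s$ and $\zeta_x=R_s\sqrt{q^2-G_s}/F_s>0$ define embeddings in the required class, and they converge smoothly as $s\to0$. In particular $\cT$ is bounded. Since $q$ first increases and then decreases, $N\le4\pi R_s(Q+2\eta)$. Apply \eqref{eq:P3}, let $s\to0$, and then let $\eta\to0$.
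\end{proof}

\subsection{Kerr-Newman black holes}

Put $\delta=(r-r_+)(r-r_-)$, $\rho^2=r^2+a^2\cos^2\vartheta$ and $A=(r^2+a^2)^2-\delta a^2\sin^2\vartheta$. The sphere $\Sigma_r$ has
\[
\sigma_r=\rho^2d\vartheta^2+\frac{A}{\rho^2}\sin^2\vartheta\,d\varphi^2,\qquad
|H|=\frac{\sqrt\delta\,\partial_rA}{2\rho A}=e^{-\Lambda}h_r,\qquad h_r=\frac{R\,\partial_rA}{2\rho A}.
\]
In the frame adapted to the time slice, the isometry $(t,\varphi)\mapsto(-t,-\varphi)$ shows that $p=0$ and that $\alpha$ is an axisymmetric multiple of $d\varphi$. Such a form is divergence free, so it drops out of $E$ and of \eqref{eq:OEE}, and we may replace it by zero. The function $h_r$ is smooth and positive up to $r=r_+$; call its limit $h$. The approach is thus regular, with $L=\Lambda+O(1)$.

The data $R_r$ and $F_r$ in \eqref{eq:axi} are also smooth in $r$ up to $r_+$. Since $\delta\ge(r-r_+)^2$, we have $(r-r_+)\Lambda\to0$. On the horizon we may take $x=\cos\vartheta$, and direct computation gives
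\[
F=\frac{1-x^2}{1-b(1-x^2)},\qquad \frac{F_x^2}{4}=S(F):=(1-(1-b)F)(1+bF)^3,\qquad G=F(S-1).
\]
On each hemisphere $F$ is a coordinate, running from $0$ at the pole to $1/(1-b)$ at the equator. A prime will denote $d/dF$. Then
\begin{equation}\label{eq:Sprime}
-R^2K=S'=4b(1-b)(1+bF)^2(F_c-F),\qquad F_c=\frac{4b-1}{4b(1-b)} .
\end{equation}
Substitution gives $S(F_c)=27/(256\,b(1-b)^3)$ and $G(F_c)=Q_c^2$. If $q$ is a function of $F$, then \eqref{eq:q} becomes
\begin{equation}\label{eq:c2}
c^2=\frac{FS}{F+q^2},\qquad R^2\hat K=-(c^2)' .
\end{equation}

We now construct the limiting minimizer and a family of competitors. For small $\eta\ge0$ put $S_\eta=e^{\eta F}S$, $G_\eta=F(S_\eta-1)$ and $Q_\eta^2=\max G_\eta$.

\begin{lemma}\label{lem:competitor}
Let $b>1/4$. Then $G_\eta$ attains its maximum at a single point $F_\eta$, and is positive and nondecreasing on $(0,F_\eta]$. The function
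\[
q_\eta=\sqrt{G_\eta}\quad(F\le F_\eta),\qquad q_\eta=Q_\eta\quad(F\ge F_\eta)
\]
is $C^1$ in $x$ and smooth near the poles. On the horizon it has $\hat K\ge\eta/C$. As $\eta\to0$, $Q_\eta=Q+O(\eta)$ and $q_\eta/F\to q_0/F$ in $C^1$.
\end{lemma}

\begin{proof}
For $t>0$, the function $\log\big(FS_\eta/(F+t)\big)$ is strictly concave in $F$, and it is nonnegative exactly where $G_\eta\ge t$. So the sets $\{G_\eta\ge t\}$ are intervals, and for $t=Q_\eta^2$ this set is a single point. As $S_\eta'(0)>0$, the first claim follows. Moreover $(S_\eta-1)/F$ is smooth and positive on $[0,F_\eta]$, and $G_\eta'(F_\eta)=0$. This gives the regularity. The convergence follows because $G_\eta$ is smooth in $\eta$ and $F_\eta\to F_0$.

By \eqref{eq:c2}, $e^{\eta F}c^2$ equals $1$ for $F\le F_\eta$. For $F\ge F_\eta$ it decreases, by the concavity just noted with $t=Q_\eta^2$. Hence $-(c^2)'\ge\eta c^2$. The function $c$ vanishes only at the equator, and near the equator $-(c^2)'\ge1/C$ because $S'<0$ there. Thus $\hat K\ge\eta/C$.
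\end{proof}

Let $\tau_*$ be the $C^2$ function on the horizon with flux $q_*=q_0$, and let $\pm x_*$, with $x_*>0$, be the points where $F=F_0$. On the caps $|x|\ge x_*$ we have $c=\pm1$, so the shadow is flat there. On the belt $q_*=Q$, so $\tau_*$ is harmonic there. Let $\cT_*$ be the last integral expression in \eqref{eq:Trev} for $\tau_*$, with $\psi=\arccos c$. Define
\begin{equation}\label{eq:mstar}
8\pi m_*=\cT_*+\int|\Delta\tau_*|\Big(\log\frac{2|\Delta\tau_*|}{h\,W_*}-1\Big).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:kerr}, part 2)]
\emph{Upper bound.} Use $q_\eta(x)$ as a flux on $\Sigma_r$. Passing from the horizon to $\Sigma_r$ changes $c_x$ by $O(r-r_+)$, uniformly in $\eta$. So $\hat K>0$ on $\Sigma_r$ if $\eta$ is a large fixed multiple of $r-r_+$. This condition survives smoothing $q_\eta$, away from the poles, by an arbitrarily $C^1$-small amount. We obtain axisymmetric $\tau_r\in\cC(\sigma_r)$ with $\tau_r\to\tau_*$ in $C^2$ and $N(\tau_r)=4\pi RQ+O(r-r_+)$.

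With $z=|\Delta\tau_r|$, formula \eqref{eq:P} reads
\[
-\cP=\Lambda N+\int z\log\frac{z+\sqrt{z^2+|H|^2W^2}}{h_rW}-\sqrt{z^2+|H|^2W^2}.
\]
The integrand converges uniformly to the one in \eqref{eq:mstar}. Also $\cT\to\cT_*$, by dominated convergence in \eqref{eq:Trev}. Hence $8\pi E(\tau_r)=4\pi RQ\Lambda+8\pi m_*+o(1)$.

\emph{Convergence.} Let $\tau_r\in\cC(\sigma_r)$ be axisymmetric with $8\pi E(\tau_r)\le4\pi RQ\Lambda+O(1)$, and let $q_r$ now denote its flux. By uniqueness its shadow is a surface of revolution. From \eqref{eq:P1} and \eqref{eq:NQ},
\begin{equation}\label{eq:Nbounds}
4\pi RQ-O(r-r_+)\le N(\tau_r)\le4\pi RQ+O(1/\Lambda).
\end{equation}
By Helly's theorem, any sequence $r\to r_+$ has a subsequence along which $q_r\to q$ pointwise and boundedly. The limit has $q(\pm1)=0$, $q^2\ge G$, and total variation at most $2Q$. Since $|q(\pm x_*)|\ge Q$, this forces $q\ge0$ and $q=Q$ on $[-x_*,x_*]$, after a possible change of sign.

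The corresponding function $c$ is nonincreasing with $|c|\le1$, because this holds for each $r$. Also $c(-x_*)=1$ and $c(x_*)=-1$. Therefore $c=\pm1$ on the caps, and $q=q_*$. Dominated convergence gives $\nabla\tau_r\to\nabla\tau_*$ and $W_r\to W_*$ in $L^1$. By \eqref{eq:Nbounds} the total variations of $q_r$ converge to that of $q_*$. Hence $|\Delta\tau_r|\,dv_{\sigma_r}$ converges weakly to $|\Delta\tau_*|\,dv_{\sigma}$.

\emph{Lower bound.} For continuous $\gamma(x)$, take $\phi=-(\Lambda+\gamma)\sgn\Delta\tau_r$ in \eqref{eq:min}. Since $|H|\cosh(\Lambda+\gamma)\to\frac12he^\gamma$ uniformly, \eqref{eq:Nbounds} gives
\[
\liminf\big(-\cP(\tau_r)-4\pi RQ\Lambda\big)\ge\int\gamma\,|\Delta\tau_*|-\tfrac12hW_*e^{\gamma}.
\]
Choose $\gamma=\log\big(2(|\Delta\tau_*|+t)/(hW_*)\big)$ and let $t\to0^+$. The right side tends to the integral in \eqref{eq:mstar}. Finally, $\sin\psi-\psi\cos\psi\ge0$ on $[0,\pi]$, so Fatou's lemma in \eqref{eq:Trev} gives $\liminf\cT(\tau_r)\ge\cT_*$. This matches the upper bound.
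\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:kerr}, part 1)]
The last inequality follows from $m\le m^{\rm ax}$.

For the lower bound, let $\tau\in\cC(\sigma_r)$ be arbitrary. Let $U$ be a closed polar cap, bounded by a circle $x=x_1$, on which the horizon has negative curvature. Then $K<0$ on $U$ for $r$ near $r_+$. By \eqref{eq:K}, $\nabla^2\tau$ is definite on $U$, and we may take it to be positive. It satisfies
\[
\sqrt{\det\nabla^2\tau}\ \ge\ \sqrt{-K}\,\sqrt{1+|\nabla\tau|^2}\qquad\text{on }U .
\]
The left side is concave in positive definite $\nabla^2\tau$, the right side is convex in $\nabla\tau$, and $K$ is axisymmetric. So the rotational average $\bar\tau$ of $\tau$ satisfies the same inequality; that is, $\hat K\ge0$ for $\bar\tau$ on $U$. By \eqref{eq:q}, $|c|$ does not increase as one moves from the pole across $U$. Hence the flux of $\bar\tau$ has $\bar q^{\,2}\ge G_r$ on $U$, and
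\[
\int_U|\Delta\tau|=\int_U\Delta\bar\tau=2\pi R_r|\bar q(x_1)|\ge2\pi R_r\sqrt{G_r(x_1)} .
\]
Add the two caps and apply \eqref{eq:P1}. Let $r\to r_+$, and then let the caps exhaust $\{F<F_c\}$. This gives $\liminf 8\pi m/\Lambda\ge4\pi RQ_c$.

It remains to compare $Q$ with $Q_c$. Put $\mu=2b(1-b)(1+bF_c)^2F_c^2$. Since $(1+bF)^2$ is increasing, \eqref{eq:Sprime} gives
\[
S(F_c)-1\le\mu,\qquad S(tF_c)\le S(F_c)-\mu(t-1)^2\quad(t\ge1).
\]
Therefore $G(tF_c)\le Q_c^2\,t^2(2-t)\le\frac{32}{27}Q_c^2$ for $t\ge1$. For $F\le F_c$ we have $G\le Q_c^2$. Thus $Q^2\le\frac{32}{27}Q_c^2$.
\end{proof}

\begin{rmk}
For extreme Kerr, $b=1/2$, $R=\sqrt2M$ and $\Lambda=\log(\sqrt2M/(r-M))$. Here $Q_c^2=11/16$ and $Q^2=4y^2-4y^4-2y^5$, where $y$ is the positive root of $5y^3+8y^2=4$. The axisymmetric coefficient is $RQ/2\approx0.619M$, and no convex shadow does better than $RQ_c/2=\sqrt{22}\,M/8\approx0.586M$. A flattening of the optimal shadow near the poles was seen numerically in \cite{MRWY}. Theorem \ref{thm:kerr} proves it in the horizon limit. Since $G'(F_c)>0$, the flat caps extend beyond the region of negative curvature.
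\end{rmk}

\section{Conclusion and discussion}\label{sec:conclusion}

Near a horizon, the physical term contributes $\log(1/|H|)\int|\Delta\tau|$ to $8\pi E$ at leading order, and negative curvature forces $\int|\Delta\tau|$ to stay away from zero. This accounts for both the threshold and the rate.

For Kerr-Newman black holes the picture now covers every spin. For $b\le1/4$ the mass converges to $w_0/2$. This includes the threshold $b=1/4$, where $K_0$ vanishes only at the poles, so that Theorem \ref{thm:main} and Remark \ref{rmk:empty} apply. For $b>1/4$ the mass diverges logarithmically, with a coefficient comparable to $R(4b-1)^{3/2}$. The divergence persists when $\tau$ is allowed to depend on $\varphi$, an extension proposed in \cite{MRWY}. The constant $m_*$ is a finite remainder that could be compared with the horizon mass of Dunajski and Tod \cite{DT}, who use a hyperbolic reference.

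Several questions are not settled here. We do not know whether $D_-=D$ at the Kerr horizon, or whether the coefficient without symmetry is exactly $RQ/2$. The averaging argument stops where the curvature changes sign, because the constraint on $\tau$ ceases to be convex there. We have not treated shadows that are neither convex nor axisymmetric. Nor have we checked that our competitors satisfy the admissibility conditions of \cite{WY} that involve Jang's equation, so the mass defined with those conditions could be larger than $m$.

\end{document}
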